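\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbf E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}

\title[Lipschitz transport of the free field]{Lipschitz transport of the free field under form-bounded multiscale Bakry-\'Emery criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

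\begin{abstract}
This note shows that a field theory is a Lipschitz image of the Gaussian free field whenever the multiscale Bakry-\'Emery criterion holds up to a fraction $\alpha<1$ of the kinetic energy, for a general diagonal covariance decomposition. Shenfeld's theorem treats $\alpha=0$ and the heat kernel decomposition. The range $\alpha<1$ is sharp, and the Lipschitz bound is optimal up to two numerical constants. As a consequence, the $\varphi^4_2$ and $\varphi^4_3$ measures are $L^2$-Lipschitz images of the free field, uniformly in the cutoffs, if and only if their susceptibility is bounded.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
Polchinski's renormalization group \cite{Pol} integrates out the fluctuations of a field one scale at a time. Lower bounds on the Hessians of the resulting potentials, called multiscale Bakry-\'Emery criteria, imply log-Sobolev inequalities \cite{BB}. Shenfeld \cite{She} proved that one such criterion gives more: the model is the image of the Gaussian free field under a Lipschitz map. His theorem is tied to the heat kernel decomposition, and it does not let the interaction weaken the kinetic term. It applies to the sine-Gordon model with $\beta<6\pi$, but the estimates of Bauerschmidt \& Dagallier \cite{BD} for the $\varphi^4$ models do not fit its hypothesis.

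We remove both restrictions. The covariance decomposition may treat each mode of the free field in its own way, and the renormalized potential may cancel any fixed fraction $\alpha<1$ of the kinetic energy at every scale. At $\alpha=1$ the conclusion is false. We then show that the $\varphi^4_2$ and $\varphi^4_3$ models satisfy the new criterion in their whole high temperature phase.

\subsection*{Organization}
The remainder of this section sets up the criteria and states the results. Section \ref{sec:map} builds the transport map, proves the main theorem, and shows that it is optimal. Section \ref{sec:PV} treats the Pauli-Villars decomposition and the $\varphi^4$ models.

\subsection{Models}
Let $A$ be a positive definite operator on a finite-dimensional Euclidean space, and let $\gamma$ be the centered Gaussian measure with covariance $A^{-1}$. A \emph{model} is a probability measure $\nu=e^{-V_0}\gamma$, where $V_0$ is measurable with values in $(-\infty,\infty]$. No smoothness is assumed. We fix an orthonormal eigenbasis of $A$, and call an operator \emph{diagonal} if it is diagonal in this basis. Scalars are identified with multiples of the identity.

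In the main example the fields live on $\Lambda_{\epsilon,L}:=L\mathbb T^d\cap\epsilon\mathbb Z^d$, where $L\ge1$ is a multiple of $\epsilon$. The inner product is $(f,f'):=\epsilon^d\sum_xf_xf'_x$, and $A=-\Delta^\epsilon+1$ with $(\Delta^\epsilon f)_x=\epsilon^{-2}\sum_{y\sim x}(f_y-f_x)$. Then $\gamma=\gamma^{\epsilon,L}$ is the Gaussian free field. For $d\in\{2,3\}$, $g>0$ and $\mu\in\R$, the \textbf{$\varphi^4_d$ model} is
\begin{equation}\label{eq:phi4}
\nu^{\epsilon,L}(d\varphi)\propto\exp\Big[-\epsilon^d\sum_{x}\Big(\frac12\varphi_x(-\Delta^\epsilon\varphi)_x+\frac g4\varphi_x^4+\frac{\mu+a^\epsilon(g)}2\varphi_x^2\Big)\Big]d\varphi .
\end{equation}
Here $a^\epsilon(g):=-3gA^{-1}(0,0)+6g^2\|A^{-1}(0,\cdot)\|_{L^3}^3$ is the counterterm used in \cite{BD}, and kernels and $L^p$ norms are taken with the weight $\epsilon^d$. The susceptibility is $\chi^{\epsilon,L}:=\epsilon^d\sum_x\EE_{\nu^{\epsilon,L}}[\varphi_0\varphi_x]$.

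\subsection{Transportation of measure and functional inequalities}
We look for maps $T$ which push $\gamma$ forward to $\nu$ and satisfy
\begin{equation}\label{eq:L2}
|T(\varphi)-T(\psi)|\le c\,|\varphi-\psi|,
\end{equation}
with $c$ independent of the cutoffs. The least such $c$ is written $\Lip(T)$. As in \cite{She}, the norm is the same on both sides. This should be distinguished from
\begin{equation}\label{eq:H1}
|T(\varphi)-T(\psi)|\le c\,|A^{1/2}(\varphi-\psi)|,
\end{equation}
which on the lattice is weaker by one derivative, and says only that $\nu$ is a Lipschitz image of white noise. Either bound transfers Poincar\'e, log-Sobolev and isoperimetric inequalities to $\nu$. The bound \eqref{eq:L2} also compares the whole spectrum of the Langevin dynamics with that of the free field, and it provides the compactness needed to pass to the continuum (Corollary \ref{cor}).

\subsection*{Related literature}
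Lipschitz maps built from heat flows were introduced by Kim \& Milman \cite{KM} and developed by Mikulincer \& Shenfeld \cite{MS}. Later bounds for such flows \cite{FMS,BP,CE,Ste}, and for the optimal transport map \cite{Gwo}, rest on convexity or regularity of the bare potential, which degenerates as $\epsilon\downarrow0$ in the models above. The work closest to ours, besides \cite{She}, is that of Bauerschmidt, Bodineau \& Dagallier \cite[Section 5]{BBD}. Their Theorem 5.5 yields a map under the criterion known for the $\varphi^4$ models, but with the input measured in a stronger norm, as in \eqref{eq:H1}. Serres \cite{Ser} studies how eigenvalues vary along the Polchinski flow. We are not aware of an earlier proof of \eqref{eq:L2} for $\varphi^4_2$ or $\varphi^4_3$ that is uniform in $\epsilon$.

\subsection{The Polchinski flow and multiscale Bakry-\'Emery criteria}
A \emph{covariance decomposition} is a family $C_t=\int_0^t\dot C_s\,ds$ of diagonal operators, with $C_t\succ0$ for $t>0$ and $C_\infty=A^{-1}$, such that
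\begin{equation}\label{eq:speed}
0\preceq\dot C_t\preceq Q_t^2,\qquad\text{where }Q_t:=(1-AC_t)^{1/2}.
\end{equation}
The upper bound fixes the unit of scale. It can be arranged by a change of time for any increasing diagonal family with $C_t\prec A^{-1}$ at finite $t$. The \emph{heat kernel} decomposition has $\dot C_t=e^{-tA}$ and $Q_t=e^{-tA/2}$. The \emph{Pauli-Villars} decomposition has $C_t=(A+1/t)^{-1}$ and $\dot C_t=Q_t^4=(1+tA)^{-2}$. The renormalized potential is
\[
V_t(\varphi):=-\log\EE_{C_t}\big[e^{-V_0(\varphi+\zeta)}\big],
\]
where $\zeta$ is centered Gaussian with covariance $C_t$.

\begin{definition}\label{def}
Let $\alpha\in[0,1]$ and $K\in[0,\infty)$. A model satisfies the \emph{$\alpha$-criterion with defect $K$} if there are real numbers $\dot\lambda_t$, locally integrable on $[0,\infty)$, such that for all $t>0$ and all $\varphi$,
\begin{equation}\label{eq:crit}
Q_t\nabla^2V_t(\varphi)Q_t\succeq\dot\lambda_t-\alpha A\qquad\text{and}\qquad\lambda_t:=\int_0^t\dot\lambda_s\,ds\ge-K.
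\end{equation}
\end{definition}

For the heat kernel and $\alpha=0$, the first inequality is the hypothesis of \cite{She}, where the Lipschitz constant $e^{-\lambda_\infty/2}$ is obtained. If $\lambda_\infty$ is finite, the second inequality holds for some $K$. The general criterion of \cite[Theorem 2.5]{BB} reads
\begin{equation}\label{eq:BB}
\dot C_t\nabla^2V_t\,\dot C_t-\tfrac12\ddot C_t\succeq\dot\lambda_t\dot C_t .
\end{equation}
For the heat kernel, this is the first inequality in \eqref{eq:crit} with $\alpha=\frac12$.

\subsection{Results}

\begin{theorem*}
Suppose that $\nu$ satisfies the $\alpha$-criterion with defect $K$, for some covariance decomposition and some $\alpha<1$. Then there is a map $T$ which pushes $\gamma$ forward to $\nu$ and satisfies
\[
\Lip(T)\le\sqrt{\frac8{1-\alpha}}\,\exp\Big(\frac{65K}{1-\alpha}\Big).
\]
\end{theorem*}

The bound does not depend on the dimension, on $A$, or on the decomposition. Only its two numerical constants can be improved, whatever map is used.

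\begin{theorem}[Optimality]\label{thm:opt}
Fix any $A$ and use the heat kernel decomposition. For all $\alpha<1$ and $K\ge0$, there is a model satisfying the $\alpha$-criterion with defect $K$ such that every $T$ pushing $\gamma$ forward to $\nu$ has
\[
\Lip(T)\ge\sqrt{\frac1{1-\alpha}}\,\exp\Big(\frac{K}{2(1-\alpha)}\Big).
\]
For $\alpha=1$ and $K=0$, no bound on $\Lip(T)$ is possible.
\end{theorem}

For the Pauli-Villars decomposition, the defect in \eqref{eq:BB} is weighted differently from the one in \eqref{eq:crit}, and may be much larger at high frequencies. The same threshold appears nevertheless.

\begin{theorem}[Pauli-Villars criterion]\label{thm:PV}
Let $C_t=(A+1/t)^{-1}$ and $\alpha\in[0,1)$. Suppose that there are $k_t\ge0$ with $\int_0^\infty k_t\,dt\le K$ such that, for all $t>0$ and all $\varphi$,
\begin{equation}\label{eq:PV}
\dot C_t\nabla^2V_t(\varphi)\dot C_t-\tfrac\alpha2\ddot C_t\succeq-k_t\dot C_t .
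\end{equation}
Then $\nu$ is the image of $\gamma$ under a map whose Lipschitz constant is bounded in terms of $\alpha$ and $K$ only. This is false for $\alpha=1$.
\end{theorem}

In \cite{BD}, the $\varphi^4$ models are shown to satisfy \eqref{eq:PV} with $\alpha=1$. We show that they satisfy it with $\alpha=\frac12$, which gives the following result.

\begin{theorem}[The $\varphi^4_2$ and $\varphi^4_3$ models]\label{thm:phi4}
Let $d\in\{2,3\}$, $g>0$ and $\mu\in\R$. For every $\bar\chi<\infty$ there is $c=c(d,g,\mu,\bar\chi)$ such that, whenever $\chi^{\epsilon,L}\le\bar\chi$, the measure \eqref{eq:phi4} is the image of $\gamma^{\epsilon,L}$ under a $c$-Lipschitz map. Conversely, if it is the image of $\gamma^{\epsilon,L}$ under a $c$-Lipschitz map, then $\chi^{\epsilon,L}\le c^2$.
\end{theorem}

For fixed $L$, the susceptibility is bounded in $\epsilon$ for all $g$ and $\mu$. It is bounded in both $\epsilon$ and $L$ throughout the high temperature phase $\mu>\mu_c(g)$; see \cite[Section 1]{BD}. In these regimes all the inequalities listed in \cite[Section 1]{She} hold for $\varphi^4_2$ and $\varphi^4_3$. We record two consequences which use \eqref{eq:L2} and not just \eqref{eq:H1}. Write $\omega_0(\nu)\le\omega_1(\nu)\le\cdots$ for the eigenvalues of the Dirichlet form $\int|\nabla f|^2d\nu$ on $L^2(\nu)$.

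\begin{corollary}[Eigenvalues and continuum limit]\label{cor}
Fix $d,g,\mu,L$, and let $c$ be the constant of Theorem \ref{thm:phi4} for $\bar\chi=\sup_\epsilon\chi^{\epsilon,L}$.
\begin{enumerate}
\item For all $i$ and $\epsilon$, we have $\omega_i(\nu^{\epsilon,L})\ge c^{-2}\omega_i(\gamma^{\epsilon,L})$. In particular, for every $t>0$,
\[
\sup_\epsilon\sum_ie^{-t\omega_i(\nu^{\epsilon,L})}<\infty .
\]
\item Let $\nu^L$ be a limit point of $\nu^{\epsilon,L}$ as $\epsilon\downarrow0$, in the sense of the joint laws of the Fourier coefficients. Then $\nu^L$ is the image of the continuum free field on $L\mathbb T^d$ under a measurable map $T$ such that, for every $f\in H^1(L\mathbb T^d)$,
\[
\|T(\varphi+f)-T(\varphi)\|_{L^2}\le c\|f\|_{L^2}\quad\text{almost surely}.
\]
\end{enumerate}
\end{corollary}

Our map differs from the Langevin map of \cite{She}, and we do not know whether the latter obeys similar bounds when $\alpha>0$. We have not found the best numerical constants. For the heat kernel and $\alpha=0$ the constant of \cite{She} is the better one, and Remark \ref{rem:She} recovers it.

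\section{The transport map}\label{sec:map}

Throughout, $\theta:=1-\alpha$ and $F_t:=Q_t^2=1-AC_t$. Since $\dot F_t=-A\dot C_t$, condition \eqref{eq:speed} gives
\begin{equation}\label{eq:F}
e^{-(t-s)A}F_s\preceq F_t\preceq F_s\qquad(0\le s\le t).
\end{equation}
In particular $F_t\succ0$. Computations with diagonal operators are done one eigenvalue $a$ of $A$ at a time, using the same letter for an operator and for its entry.

The plan is to view the Polchinski flow as adding noise to the field, and then to add some more. The extra noise suppresses the high modes, where the term $\alpha A$ is large. It must be scaled back whenever the convexity defect is large, and an ordinary differential equation will do this automatically.

\subsection{Adding noise}
Let $X\sim\nu$ and let $Z$ be an independent standard Gaussian. For diagonal $U\succ0$, let $p_U$ be the density of $X+U^{1/2}Z$, and set
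\[
H_U(y):=-\nabla^2\log p_U(y),\qquad N_U(y):=U^{-1/2}\Cov\big(X\mid X+U^{1/2}Z=y\big)U^{-1/2}.
\]
These are continuous in $(U,y)$, and differentiating under the integral gives
\begin{equation}\label{eq:NH}
0\preceq N_U=1-U^{1/2}H_UU^{1/2}.
\end{equation}
Inequalities for $H_U$ and $N_U$ are always meant for all $y$.

The Polchinski flow corresponds to $U_t^0:=C_tF_t^{-1}$. Indeed, $A+(U_t^0)^{-1}=C_t^{-1}$, so completing the square gives $p_{U_t^0}(y)\propto\exp[-V_t(F_ty)-\frac12(y,AF_ty)]$. Hence
\begin{equation}\label{eq:HV}
H_{U_t^0}(y)=F_t\nabla^2V_t(F_ty)F_t+AF_t,
\end{equation}
and the first inequality in \eqref{eq:crit} is equivalent to
\begin{equation}\label{eq:critH}
H_{U_t^0}\succeq F_t(\theta A+\dot\lambda_t).
\end{equation}

The next lemma is a standard consequence of the Brascamp-Lieb inequality; see \cite{MS,BP} for similar uses.

\begin{lemma}\label{lem:BL}
Let $U\succ0$, $E\succeq0$ and $h$ be diagonal, with $H_U\succeq h$ and $1+Eh\succ0$. Then
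\[
H_{U+E}\succeq\frac h{1+Eh}\qquad\text{and}\qquad N_{U+E}\preceq\frac{1-Uh}{1+Eh}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume $E\succ0$. Let $Y\sim p_U$ and let $Z'$ be an independent standard Gaussian. Given $Y+E^{1/2}Z'=y$, the law of $Y$ has a potential with Hessian at least $h+E^{-1}\succ0$. By \cite[Theorem 4.1]{BL}, its covariance is at most $(h+E^{-1})^{-1}$. Applying \eqref{eq:NH} to $Y$ gives $H_{U+E}\succeq E^{-1}-E^{-2}(h+E^{-1})^{-1}=h/(1+Eh)$. The second bound follows from \eqref{eq:NH}.
\end{proof}

Assume now that the $\alpha$-criterion holds with $\alpha<1$. Let $\kappa_t$ be the least $\kappa\ge0$ such that
\begin{equation}\label{eq:kappa}
H_{U_t^0}\succeq\theta F_t(A-\kappa).
\end{equation}
By \eqref{eq:critH}, $\kappa_t\le\max(-\dot\lambda_t,0)/\theta$. As a supremum of continuous functions of $t$, it is measurable. Unlike $\dot\lambda_t$, it cannot have narrow spikes.

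\begin{lemma}\label{lem:kappa}
We have $\int_0^\infty\kappa_t\,dt\le K/\theta$, and for $0<s<t$,
\begin{equation}\label{eq:spike}
\int_s^t\kappa_r\,dr\ge\log\big(1+(t-s)\kappa_t\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau=t-s$ and $\kappa=\kappa_s$. We claim that
\begin{equation}\label{eq:prop}
\tau\kappa<1\quad\Longrightarrow\quad\kappa_t\le\frac{\kappa}{1-\tau\kappa}.
\end{equation}
Let $q=F_t/F_s$, so that $0<q\le1$ and $1-q\le a\tau$ by \eqref{eq:F}. We use Lemma \ref{lem:BL} with $h=\theta F_s(a-\kappa)$ and $E=U_t^0-U_s^0=(1-q)/(aF_t)$. Setting $D:=q+\theta(1-q)(1-\kappa/a)$, we have
\[
1+Eh=\frac Dq,\qquad\frac h{1+Eh}=\theta F_t\,\frac{a-\kappa}D .
\]
If $a\ge\kappa$, then $0<D\le1$. If $a<\kappa$, then $D\ge1-(1-q)\kappa/a\ge1-\tau\kappa>0$. In both cases $(a-\kappa)/D\ge a-\kappa/(1-\tau\kappa)$, which proves \eqref{eq:prop}.

It follows from \eqref{eq:prop} that $\kappa_r\ge\kappa_t/(1+(t-r)\kappa_t)$ for all $0<r<t$. Integrating in $r$ gives \eqref{eq:spike}. It also follows that once $\kappa$ vanishes, it stays zero. So $\kappa_t=0$ for $t>t_*:=\inf\{s>0:\dot\lambda_s\ge0\}\in[0,\infty]$, and $\theta\int_0^\infty\kappa_t\,dt\le-\int_0^{t_*}\dot\lambda_t\,dt\le K$.
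\end{proof}

\subsection{The flow}
We follow the scheme of \cite{KM,MS,She} along a general path of noise covariances. The velocity field is that of a stochastic interpolant \cite{ABV}, and mode-dependent schedules are suggested for numerical purposes in \cite[Remark 3.10]{CVX}. The feature we need is that the metric $G_t$ below can be chosen independently of the path. This is possible because $N_U$ is bounded from both sides.

\begin{proposition}\label{prop:flow}
Let $\nu$ have a finite first moment. Let $(U_t)_{t>0}$ and $(G_t)_{t>0}$ be locally Lipschitz families of positive definite diagonal operators, with $U_t\to0$ as $t\downarrow0$ and $U_t^{-1}\to0$ as $t\uparrow\infty$. Put $\rho_t:=\dot U_tU_t^{-1}$. Suppose that $N_{U_t}\preceq\bar N_t$, where $\bar N_t$ is diagonal and locally integrable in $t$. Suppose also that, for some $\beta>0$, some $r\in L^1(0,\infty)$ and almost every $t$,
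\begin{equation}\label{eq:ric}
\dot G_t+r_tG_t\succeq\frac{(\beta+G_t\rho_t)^2}{4\beta}\,\bar N_t .
\end{equation}
If $\limsup_{t\downarrow0}|U_tG_t^{-1}|_{\rm op}\le c_0$ and $\sup_t|AG_t|_{\rm op}\le c_1$, then there is a map $T$ pushing $\gamma$ forward to $\nu$ with $\Lip(T)^2\le c_0c_1\exp\int_0^\infty r_t\,dt$.
\end{proposition}

\begin{proof}
Let $R_t=U_t^{-1/2}$ and $Z_t=R_tX+Z$. Differentiating $\EE f(Z_t)$ for test functions $f$ shows that the laws of $Z_t$ solve the continuity equation with velocity
\[
v_t(z):=\dot R_t\,\EE[X\mid Z_t=z].
\]
Since $\dot R_t=-\frac12\rho_tR_t$, we have $\nabla v_t(z)=-\frac12\rho_tN_{U_t}(U_t^{1/2}z)$. Thus $\Lip(v_t)$, $|v_t(0)|$ and $\EE|v_t(Z_t)|$ are locally integrable in $t$. So $v$ has a global flow $\Phi_{t\to s}$, which pushes the law of $Z_t$ forward to that of $Z_s$ \cite[Proposition 8.1.8]{AGS}.

The difference $w_t$ of two trajectories satisfies $\dot w=-\frac12\rho\tilde Nw$, where $\tilde N$ is an average of $N_{U_t}$ along a segment. In particular $0\preceq\tilde N\preceq\bar N$. For any vector $\xi$, polarization gives
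\[
4\beta(\xi,\tilde Nw)\le\big(\xi+\beta w,\tilde N(\xi+\beta w)\big)\le\big(\xi+\beta w,\bar N(\xi+\beta w)\big).
\]
Taking $\xi=G\rho w$ and using \eqref{eq:ric}, we get
\[
\partial_t(w,Gw)=(w,\dot Gw)-(G\rho w,\tilde Nw)\ge-r\,(w,Gw).
\]
Therefore $(w_s,G_sw_s)\le e^{\int_s^tr}(w_t,G_tw_t)$ for $s<t$.

The map $T_{s,t}(\varphi):=U_s^{1/2}\Phi_{t\to s}(A^{1/2}\varphi)$ pushes the law of $A^{-1/2}Z_t$ forward to $p_{U_s}$, and
\[
\Lip(T_{s,t})^2\le|U_sG_s^{-1}|_{\rm op}\,e^{\int_s^tr}\,|AG_t|_{\rm op}.
\]
As $t\uparrow\infty$ and $s\downarrow0$, these two laws converge weakly to $\gamma$ and $\nu$. Tightness and the Lipschitz bound keep $T_{s,t}(0)$ bounded. By the Arzel\`a-Ascoli theorem a subsequence converges locally uniformly, and its limit has the required properties.
\end{proof}

\begin{remark}\label{rem:She}
For the heat kernel and $\alpha=0$, take $U_t=U_t^0$, $G_t=C_t$ and $\beta=1$. Then $G_t\rho_t=1$ and $\bar N_t=\dot C_t-\dot\lambda_tC_t$, so \eqref{eq:ric} holds with $r_t=-\dot\lambda_t$. This gives the Langevin map and the constant $e^{-\lambda_\infty/2}$ of \cite{She}.
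\end{remark}

\subsection{Proof of the main theorem}
Since $\kappa$ is integrable, $\kappa_t$ is below the smallest eigenvalue of $A$ for some $t$. By \eqref{eq:kappa}, $p_{U_t^0}$ is then strongly log-concave, so $\nu$ has a finite first moment.

\smallskip\noindent\emph{Step 1: the path.}
For each mode, let $\ell$ solve
\begin{equation}\label{eq:ell}
\dot\ell_t=8-\theta\dot C_t-17\kappa_t\ell_t,\qquad\ell_0=0.
\end{equation}
That is, $\ell_t=\int_0^t(8-\theta\dot C_s)\exp(-17\int_s^t\kappa)\,ds$. As $0\le\theta\dot C\le1$, Lemma \ref{lem:kappa} gives $7te^{-17K/\theta}\le\ell_t\le8t$ and
\begin{equation}\label{eq:delta}
\delta_t:=\kappa_t\ell_t\le8\kappa_t\int_0^\infty(1+\tau\kappa_t)^{-17}d\tau\le\frac12 .
\end{equation}
In particular $|\dot\ell|\le8$ and $|8-17\delta|\le8$. Dropping the index $t$, define
\[
x:=\frac{a\ell}7,\qquad E:=\frac{\ell(1+x)}{\theta F},\qquad U:=U^0+E,\qquad G:=\theta C+\frac\ell{1+x}.
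\]
We also write
\[
u:=\theta aC\in[0,1],\qquad P:=1+7x+7x^2,\qquad B:=\theta FU=\theta C+\ell(1+x).
\]
The bounds on $\ell$ show that $U\to0$ and $U/G\to1/\theta$ as $t\downarrow0$, and that $U\to\infty$ as $t\uparrow\infty$. Moreover
\begin{equation}\label{eq:aG}
aG=u+\frac{7x}{1+x}\le8 .
\end{equation}
So we may take $c_0=1/\theta$ and $c_1=8$. It remains to verify \eqref{eq:ric}, which we do with $\beta=8$ and $r=129\kappa$.

\smallskip\noindent\emph{Step 2: the covariance bound.}
Take $h=\theta F(a-\kappa)$, as in \eqref{eq:kappa}. Since $P\ge1+x$,
\[
1+Eh=P-\delta(1+x)\ge(1-\delta)P>0,\qquad1-U^0h=1-u+\theta\kappa C .
\]
By \eqref{eq:delta}, $(1-\delta)^{-1}\le1+2\delta\le2$. Hence
\[
\frac{1-U^0h}{1+Eh}\le\frac{1-u}P+\frac{2\kappa\ell+2\theta\kappa C}P\le\frac{1-u}P+2\kappa G=:\bar N,
\]
and Lemma \ref{lem:BL} gives $N_U\preceq\bar N$.

\smallskip\noindent\emph{Step 3: the speed of the path.}
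We have $\rho=a\dot C/F+\dot B/B$. By \eqref{eq:speed}, $0\le\dot C/F\le1$. By \eqref{eq:ell},
\[
|\dot B|=|8-17\delta+2x\dot\ell|\le8+16x .
\]
Since $B\ge G$ and $B\ge\ell$,
\[
G|\rho|\le aG+8+\frac{16xG}\ell=8+\frac{23}7aG .
\]
Thus $(8+G\rho)^2/32\le8M^2$, where $M:=1+\frac{23}{112}aG$. From \eqref{eq:aG} we obtain two bounds on $M$:
\[
M^2\le\Big(\frac{37}{14}\Big)^2<7,\qquad M\le1+\frac u4+\frac{3x}{2(1+x)}\le\Big(1+\frac u4\Big)\frac{1+5x/2}{1+x}.
\]

\smallskip\noindent\emph{Step 4: the differential inequality.}
Note that $(1+u/4)^2(1-u)\le1$ and $(1+5x/2)^2\le P$. Using the second bound on $M$ for the first term of $\bar N$, and the first bound for the other term, we find
\[
\frac{(8+G\rho)^2}{32}\,\bar N\le\frac8{(1+x)^2}+112\kappa G .
\]
On the other hand, by \eqref{eq:ell},
\[
\dot G=\theta\dot C+\frac{\dot\ell}{(1+x)^2}\ge\frac{8-17\kappa\ell}{(1+x)^2}\ge\frac8{(1+x)^2}-17\kappa G .
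\]
This proves \eqref{eq:ric}. Proposition \ref{prop:flow} and Lemma \ref{lem:kappa} now give $\Lip(T)^2\le\frac8\theta e^{129K/\theta}$. \qed

\subsection{Proof of Theorem \ref{thm:opt}}
Let $v$ be a basis vector belonging to the smallest eigenvalue $a$ of $A$. Let $\nu$ be obtained from $\gamma$ by multiplying the variance of $(v,\varphi)$ by $\sigma\ge1$. If $T$ pushes $\gamma$ forward to $\nu$, the Gaussian Poincar\'e inequality gives
\[
\sigma/a=\Var_\gamma[(v,T)]\le\Lip(T)^2/a .
\]
The operator $F_t^{-1}H_{U_t^0}$ equals $A$ on $v^\perp$. On $v$ it equals $a/w_t$, where $w_t:=1+(\sigma-1)e^{-at}$. So \eqref{eq:critH} holds with $\dot\lambda_t=-a\max(\theta-1/w_t,0)$. If $\alpha=1$, then $\dot\lambda=0$ for every $\sigma$, and no bound on $\Lip(T)$ can hold. If $\alpha<1$, choose $\sigma=\theta^{-1}e^{K/\theta}$. Since $\dot w=-a(w-1)$,
\[
-\lambda_t\le\int_{1/\theta}^\sigma\frac{\theta w-1}{w(w-1)}\,dw\le\theta\int_{1/\theta}^\sigma\frac{dw}w=K ,
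\]
while $\Lip(T)\ge\sqrt\sigma$. \qed

\section{The Pauli-Villars decomposition and the \texorpdfstring{$\varphi^4$}{phi4} models}\label{sec:PV}

In this section $F_t=(1+tA)^{-1}$, $C_t=tF_t$ and $U_t^0=t$, so we write $H_t$ and $N_t$. The operator $tN_t(y)$ is the covariance of
\[
\nu_{t,b}(d\varphi)\propto e^{(b,\varphi)-|\varphi|^2/(2t)}\,\nu(d\varphi),\qquad b=y/t .
\]
We have $\dot C_t=F_t^2$, $\ddot C_t=-2AF_t^3$ and $tAF_t=1-F_t$. By \eqref{eq:HV} and \eqref{eq:NH}, the hypothesis \eqref{eq:PV} is therefore equivalent to each of
\begin{equation}\label{eq:PVH}
H_t\succeq\theta AF_t-k_t,\qquad N_t\preceq1-\theta(1-F_t)+tk_t .
\end{equation}
Compared with \eqref{eq:critH}, the defect $k_t$ lacks a factor $F_t$. The next lemma shows that the high modes are nevertheless under control at every scale.

\begin{lemma}\label{lem:high}
Under the hypotheses of Theorem \ref{thm:PV}, there is $J=J(\alpha,K)$ such that $N_t\preceq\frac12+JF_t$ for all $t>0$.
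\end{lemma}

\begin{proof}
Let $\eta:=\theta e^{-K}/4$ and fix $t$. Since $\int k\le K$, there is $s\in[2\eta te^{-1-K/\eta},\,2\eta t]$ with $sk_s\le\eta$. Put $t':=s/(2\eta)\in(s,t]$.

We first go from $s$ to $t'$. By \eqref{eq:PVH}, $H_s\succeq z/s$, where $z:=\theta(1-F_s)-\eta$ has entries in $[-\eta,1)$. Since $1+(t'-s)z/s\succeq\frac12$, Lemma \ref{lem:BL} applies and gives
\begin{equation}\label{eq:tprime}
N_{t'}\preceq\frac{1-z}{1-z+z/(2\eta)}\preceq\frac1{1+z/(2\eta)}=\frac{2\eta}{\eta+\theta(1-F_s)}\preceq2F_s+\frac{2\eta}\theta .
\end{equation}
The second inequality uses $z/(1-z)\ge z$, and the last one uses convexity in $F_s\in[0,1]$.

To go from $t'$ to $t$, we use the variance conservation argument of stochastic localization \cite{Eld,ChE}. Let $X'\sim\nu_{t,b}$, let $W$ be an independent Brownian motion, and put $Y_\tau=\tau X'+W_\tau$. Given $Y$ up to time $\tau$, the law of $X'$ is $\nu_{r,b+Y_\tau}$, where $1/r=1/t+\tau$. Let $m_\tau$ and $\Gamma_\tau$ be its mean and covariance. Then $dm_\tau=\Gamma_\tau\,d\tilde W_\tau$ for a Brownian motion $\tilde W$, and $\Gamma_\tau+m_\tau\otimes m_\tau$ is a martingale. By \eqref{eq:PVH}, $\Gamma_\tau\preceq r+r^2k_r$, so
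\[
\partial_\tau\EE\Gamma_\tau=-\EE\Gamma_\tau^2\succeq-(r+r^2k_r)\,\EE\Gamma_\tau .
\]
As $d\tau=-dr/r^2$, Gr\"onwall's inequality gives $\Gamma_0\preceq(t/t')e^K\,\EE\Gamma_{1/t'-1/t}$. Inserting \eqref{eq:tprime},
\[
N_t\preceq e^K\Big(2F_s+\frac{2\eta}\theta\Big)\preceq\frac12+2e^K\,\frac ts\,F_t .
\]
We may thus take $J=\eta^{-1}e^{1+K+K/\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PV}]
If $tk_t\le\theta/2$, then $k_t=k_tF_t(1+tA)\preceq F_t(k_t+\frac\theta2A)$, so \eqref{eq:PVH} gives
\[
H_t\succeq F_t\big(\tfrac\theta2A-k_t\big).
\]
The remaining scales form a set $\mathcal B$ with $\int_{\mathcal B}dt/t\le2K/\theta$. On $\mathcal B$ we use Lemma \ref{lem:high}:
\[
H_t=\frac{1-N_t}t\succeq\frac{\frac12(1-F_t)-JF_t}t\succeq F_t\Big(\frac\theta2A-\frac Jt\Big).
\]
By \eqref{eq:critH}, $\nu$ satisfies the $\frac{1+\alpha}2$-criterion with defect $K+2KJ/\theta$, and the main theorem applies.

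For $\alpha=1$, let $\nu$ be the standard Gaussian on $\R^{\Lambda_{\epsilon,L}}$. Then $H_t=1/(1+t)$, so \eqref{eq:PV} holds with $k=0$. Applying \eqref{eq:L2} to two independent samples of $\gamma$ gives $|\Lambda_{\epsilon,L}|\le\Lip(T)^2\tr A^{-1}$. Hence $\Lip(T)\to\infty$ as $\epsilon\downarrow0$.
\end{proof}

We turn to $\nu=\nu^{\epsilon,L}$. The measure $\nu_{t,b}$ is the $\varphi^4$ model with mass parameter $\mu+1/t$ and external field $b$. Let $S_t(x):=\EE_{\nu_{t,0}}[\varphi_0\varphi_x]$ and $\mathcal E_t:=\|S_t-C_t(0,\cdot)\|_{L^1}$. We use three known facts.
\begin{itemize}
\item[(a)] For all $t,b,x,y$, we have $0\le\Cov_{\nu_{t,b}}(\varphi_x,\varphi_y)\le S_t(x-y)$. The lower bound is the FKG inequality. The upper bound is due to Ding, Song \& Sun \cite{DSS}, in the form stated in \cite[Section 2]{BD}; see also \cite{ABBD,Ho}.
\item[(b)] There are $t_0>0$ and $K_0<\infty$, depending only on $d,g,\mu$, such that $\int_0^{t_0}t^{-2}\mathcal E_t\,dt\le K_0$ for all $\epsilon$ and $L$. This is the small scale estimate of \cite[Section 4.1]{BD}, valid for all couplings.
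\item[(c)] By the second Griffiths inequality, $\|S_t\|_{L^1}\le\chi^{\epsilon,L}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:phi4}]
In \cite{BD}, fact (a) is combined with the Perron-Frobenius theorem to bound the covariance by the scalar $\|S_t\|_{L^1}$. That bound discards the kinetic term. We keep half of it by using $f_xf_y\le\frac14(f_x+f_y)^2$. Applying first the lower and then the upper bound in (a),
\[
\Var_{\nu_{t,b}}[(f,\varphi)]\le\frac{\epsilon^{2d}}4\sum_{x,y}S_t(x-y)(f_x+f_y)^2=\frac12\|S_t\|_{L^1}|f|^2+\frac12(f,S_t*f).
\]
Now $\|C_t(0,\cdot)\|_{L^1}=t/(1+t)$, so $\|S_t\|_{L^1}\le t+\mathcal E_t$. By Young's inequality, $(f,S_t*f)\le(f,C_tf)+\mathcal E_t|f|^2$. Therefore
\[
N_t\preceq1-\tfrac12(1-F_t)+\mathcal E_t/t,
\]
which is \eqref{eq:PVH} with $\theta=\frac12$ and $k_t=\mathcal E_t/t^2$. By (c), $\mathcal E_t\le\bar\chi+1$. Together with (b), this gives $\int_0^\infty k_t\,dt\le K_0+(\bar\chi+1)/t_0$, and Theorem \ref{thm:PV} applies.

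Conversely, let $T$ be a $c$-Lipschitz transport map and let $f$ be the constant function with $|f|=1$. Since $A\succeq1$, the Gaussian Poincar\'e inequality gives $\chi^{\epsilon,L}=\Var_\gamma[(f,T)]\le c^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Index the real Fourier basis of $L^2(L\mathbb T^d)$ by $j\in I$, and let $a_j$ be the eigenvalues of $-\Delta+1$. The real Fourier basis of the lattice is indexed by finite sets $I_\epsilon\subset I$, which contain any given $j$ for small $\epsilon$. Its eigenvalues satisfy $\frac4{\pi^2}a_j\le a_j^\epsilon\le a_j$ and $a_j^\epsilon\to a_j$. We identify fields with their coefficients, padded with zeros.

(1) The comparison follows from Theorem \ref{thm:phi4} and E.~Milman's contraction principle \cite[Theorem 1.7]{Mil}. The numbers $\omega_i(\gamma^{\epsilon,L})$ are the sums $\sum_jn_ja_j^\epsilon$ with integers $n_j\ge0$. Hence
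\[
\sum_ie^{-t\omega_i(\nu^{\epsilon,L})}\le\prod_{j\in I}\big(1-e^{-4ta_j/(\pi c)^2}\big)^{-1}<\infty .
\]

(2) Under the continuum free field $\gamma^L$, the coefficients $\varphi_j$ are independent Gaussians with variances $1/a_j$. The linear map $D_\epsilon\varphi:=((a_j/a_j^\epsilon)^{1/2}\varphi_j)_{j\in I_\epsilon}$ pushes $\gamma^L$ forward to $\gamma^{\epsilon,L}$, and has norm at most $\pi/2$ on $\ell^2$. Let $T^\epsilon$ be $D_\epsilon$ followed by the map of Theorem \ref{thm:phi4}.

Each coordinate $\psi$ of $T^\epsilon$ is centered, because $\nu^{\epsilon,L}$ is even, and satisfies $|\nabla\psi|\le\pi c/2$. Its Hermite coefficients therefore obey
\[
\sum_n\Big(\sum_jn_ja_j\Big)\hat\psi_n^{\,2}\le(\pi c/2)^2 .
\]
Only finitely many multi-indices $n$ have $\sum_jn_ja_j$ below a given level, so such functions form a precompact subset of $L^2(\gamma^L)$. (This is the simplest case of the compactness criterion of \cite{DMN}.) By a diagonal argument, every coordinate of $T^\epsilon$ converges almost surely along a subsequence of the sequence defining $\nu^L$. The limit $T$ has law $\nu^L$.

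Finally, let $f\in H^1$. Translation by $f$ preserves $\gamma^L$-null sets by the Cameron-Martin theorem, and $|D_\epsilon f|\to\|f\|_{L^2}$ by dominated convergence. Applying Fatou's lemma to $|T^\epsilon(\varphi+f)-T^\epsilon(\varphi)|^2\le c^2|D_\epsilon f|^2$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBD} O. Abdelghani, R. Bauerschmidt, T. Bodineau and B. Dagallier, \emph{The Ding-Song-Sun inequality for a class of even ferromagnets}, arXiv:2609.08980.

\bibitem{ABV} M. Albergo, N. Boffi and E. Vanden-Eijnden, \emph{Stochastic interpolants: a unifying framework for flows and diffusions}, arXiv:2303.08797.

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BB} R. Bauerschmidt and T. Bodineau, \emph{Log-Sobolev inequality for the continuum sine-Gordon model}, Comm. Pure Appl. Math. \textbf{74} (2021); arXiv:1907.12308.

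\bibitem{BBD} R. Bauerschmidt, T. Bodineau and B. Dagallier, \emph{Stochastic dynamics and the Polchinski equation: an introduction}, Probab. Surv. \textbf{21} (2024); arXiv:2307.07619.

\bibitem{BD} R. Bauerschmidt and B. Dagallier, \emph{Log-Sobolev inequality for the $\varphi^4_2$ and $\varphi^4_3$ measures}, Comm. Pure Appl. Math. \textbf{77} (2024); arXiv:2202.02295.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976).

\bibitem{BP} G. Brigati and F. Pedrotti, \emph{Heat flow, log-concavity, and Lipschitz transport maps}, arXiv:2404.15205.

\bibitem{ChE} Y. Chen and R. Eldan, \emph{Localization schemes: a framework for proving mixing bounds for Markov chains}, arXiv:2203.04163.

\bibitem{CVX} Y. Chen, E. Vanden-Eijnden and J. Xu, \emph{Lipschitz-guided design of interpolation schedules in generative models}, arXiv:2509.01629.

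\bibitem{CE} G. Conforti and K. Eichinger, \emph{A coupling approach to Lipschitz transport maps}, arXiv:2502.01353.

\bibitem{DMN} G. Da Prato, P. Malliavin and D. Nualart, \emph{Compact families of Wiener functionals}, C. R. Acad. Sci. Paris S\'er. I \textbf{315} (1992).

\bibitem{DSS} J. Ding, J. Song and R. Sun, \emph{A new correlation inequality for Ising models with external fields}, Probab. Theory Related Fields \textbf{186} (2023); arXiv:2107.09243.

\bibitem{Eld} R. Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. \textbf{23} (2013).

\bibitem{FMS} M. Fathi, D. Mikulincer and Y. Shenfeld, \emph{Transportation onto log-Lipschitz perturbations}, arXiv:2305.03786.

\bibitem{Gwo} M. Gw\'o\'zd\'z, \emph{Caffarelli estimates under Lipschitz perturbations}, arXiv:2609.04052.

\bibitem{Ho} F.-H. Ho, \emph{The Ding-Song-Sun inequality via a maximum principle}, arXiv:2609.10528.

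\bibitem{KM} Y.-H. Kim and E. Milman, \emph{A generalization of Caffarelli's contraction theorem via (reverse) heat flow}, Math. Ann. \textbf{354} (2012).

\bibitem{MS} D. Mikulincer and Y. Shenfeld, \emph{On the Lipschitz properties of transportation along heat flows}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2327, Springer, 2023.

\bibitem{Mil} E. Milman, \emph{Spectral estimates, contractions and hypercontractivity}, J. Spectr. Theory \textbf{8} (2018).

\bibitem{Pol} J. Polchinski, \emph{Renormalization and effective Lagrangians}, Nuclear Phys. B \textbf{231} (1984).

\bibitem{Ser} J. Serres, \emph{Behavior of the Poincar\'e constant along the Polchinski renormalization flow}, arXiv:2208.08186.

\bibitem{She} Y. Shenfeld, \emph{Exact renormalization groups and transportation of measures}, arXiv:2205.01642.

\bibitem{Ste} A. St\'ephanovitch, \emph{Lipschitz regularity in flow matching and diffusion models: sharp sampling rates and functional inequalities}, arXiv:2604.06065.

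\end{thebibliography}

\end{document}
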